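\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Cubic and quintic newforms of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowan and Martin ask for which $d$ there are infinitely many newforms of weight two, trivial character and squarefree level whose rationality field has degree $d$. We show that $d=5$ and $d=3$ have this property. More precisely, the number of such forms with field $\bQ(\cos\frac{2\pi}{11})$, or with field $\bQ(\cos\frac{2\pi}{7})$, grows at least like a power of the bound on the level.

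The forms arise from unramified cyclic covers of curves of genus two. We obtain these covers from pencils with a rational torsion point, by means of an isogeny that exists once a root of the parameter is extracted. Along the way we construct a non-isotrivial curve of genus five over $\bQ(s)$ with quintic real multiplication defined over $\bQ(s)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, a \emph{newform} is a normalised cuspidal newform $f$ of weight two and trivial character. Its Hecke eigenvalues generate a totally real number field $K_f$, the \emph{rationality field}, and $[K_f:\bQ]$ is the \emph{degree} of $f$. Galois orbits of newforms of degree $d$ correspond to isogeny classes of simple $d$-dimensional abelian varieties over $\bQ$ on which a totally real field of degree $d$ acts over $\bQ$. The level is squarefree exactly when the abelian variety is semistable.

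Newforms of small degree are expected to be rare. Cowan and Martin conjecture that there are $O(B^{1-d/6+\varepsilon})$ newforms of degree $d$ and squarefree level at most $B$ \cite[Conjecture~1.1]{CM}, and they ask for which $d$ there are infinitely many \cite[\S2.3]{CM}. For $d=1$ this follows from the modularity of elliptic curves. For $d=2$ they prove lower bounds for the number of twist classes, with no restriction on the level. They give evidence that the answer is positive for $d=3$ and $d=4$, and make no prediction for $d=5$. Here we answer the question for $d=5$ and $d=3$.

For an odd prime $n$ we write $F_n=\bQ(\cos\frac{2\pi}{n})$.

\begin{theorem}\label{thm:main}
There are infinitely many newforms of squarefree level in degree five, and also in degree three. As $B\to\infty$, the number of newforms of squarefree level at most $B$ is
\begin{itemize}
\item $\gg B^{1/50}/(\log B)^2$ for the rationality field $F_{11}$;
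\item $\gg B^{1/32}/(\log B)^2$ for the rationality field $F_{7}$.
\end{itemize}
\end{theorem}

These exponents are far below the conjectural upper bounds and we do not expect them to be optimal. We do not treat other degrees. In particular, we prove nothing about the finiteness that \cite{CM} predicts for $d\ge7$.

The abelian varieties in question come from curves with dihedral symmetry. If $X$ is an unramified cyclic cover of degree $n$ of a curve $C$ of genus two, the hyperelliptic involution lifts to $X$, and the quotient $Z$ of $X$ by this lift has genus $(n-1)/2$ and real multiplication by $F_n$. The real multiplication is defined over the ground field as soon as the deck transformations are. We therefore need an isogeny \emph{onto} $\Jac C$ with constant kernel $\bZ/n$, or equivalently a subgroup $\mu_n$ of $\Jac C$ (Section~\ref{sec:rm}).

Subgroups $\bZ/n$ are much easier to write down, and we start from a pencil $H_t$ of genus two curves with a rational point of order $n$ on the Jacobian (Section~\ref{sec:pencils}). The obstruction to trading $\bZ/n$ for $\mu_n$ on an isogenous principally polarised surface is a class in $\bQ(t)^*$ modulo $n$th powers. For our pencils this class is ramified at $t=0$ and $t=\infty$ and nowhere else. It is therefore killed by a substitution $t=cs^n$, and the base remains rational (Section~\ref{sec:isogeny}). This leads to the following families.

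\begin{theorem}\label{thm:family}
For $n\in\{7,11\}$ there is a curve $Z$ of genus $(n-1)/2$ over $\bQ(s)$ with
\[F_n\hookrightarrow\End_{\bQ(s)}(\Jac Z)\otimes\bQ.\]
Its Jacobian has bad reduction at no more than $9n+1$ points of $\bP^1(\overline{\bQ})$. The reduction is potentially toric at $s=0$ and $s=\infty$, and semistable at all other points.
\end{theorem}

Theorem~\ref{thm:main} follows by specialisation (Section~\ref{sec:count}). The list of degenerations controls all large primes. At the remaining primes other than $3$ we take $s$ close to $0$, and a quadratic twist then removes all additive reduction. At $3$ we arrange good reduction, and a point count shows that the rationality field is all of $F_n$.

\medskip

Real multiplication by $F_n$ through dihedral covers has a long history. The curves of Tautz, Top and Verberkmoes \cite{TTV} exist for every $n$, but their real multiplication is only defined over $F_n$. Mestre \cite{Mes} starts from an isogeny of elliptic curves and obtains real multiplication over $\bQ$ from a rational point of order $n$. This covers $n=7$, whereas $n=11$ is ruled out by Mazur's theorem \cite{Maz}. The quotients $Z$ used here form one of the families found by Ellenberg \cite{Ell}.

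The pencils $H_t$ are built by the method of Flynn \cite{Fly} and Lepr\'evost \cite{Lep}. For $n=11$ the pencil is, up to a change of coordinates, Flynn's family with a point of order $11$. The passage from $\bZ/n$ to $\mu_n$ is the analogue of the classical passage from $X_1(5)$ to $X(5)$ by a fifth root, see for instance \cite{Fis}. It goes through a $(1,n)$-polarised surface with a level structure. For $n=11$, Gross and Popescu \cite{GP} showed that the moduli space of these is unirational. We do not use their result, because we need a rational curve in that space whose degenerations are all known.

\section{Real multiplication from genus two curves}\label{sec:rm}

In this section we attach an abelian variety with real multiplication to a genus two curve with a suitable isogeny, and we study its degenerations and its Frobenius traces. Let $n\ge5$ be a prime, $d=(n-1)/2$, and let $\zeta$ be a primitive $n$th root of unity. The field $k$ has characteristic prime to $2n$.

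\begin{dfn}
A \emph{marked curve} over $k$ is a smooth curve $C$ of genus two together with an isogeny $\phi\colon J'\to J=\Jac C$ whose kernel is the constant group $\bZ/n$.
\end{dfn}

Over $\bC$ a marking determines a surjection
\[\theta\colon H_1(C,\bZ)=H_1(J,\bZ)\longrightarrow H_1(J,\bZ)/H_1(J',\bZ)=\bZ/n.\]
We call a semistable reduction \emph{toric} if its abelian part is trivial.

\begin{prop}\label{prop:rm}
A marked curve $(C,\phi)$ over $k$ determines a curve $Z$ of genus $d$ over $k$ whose Jacobian $A$ has the following properties.
\begin{enumerate}
\item The field $F_n$ embeds into $\End_k(A)\otimes\bQ$, and it acts by self-adjoint endomorphisms.
\item Let $k=\bC(s)$ and fix a point of $\bP^1$. If $C$ has good reduction there, so has $A$. If $J$ has semistable reduction of toric rank at most one, then $A$ has semistable reduction.
\item In the same situation, suppose that $J$ has potentially toric reduction and that $\theta$ is zero on all vanishing cycles. Then $A$ has potentially toric reduction.
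\item Let $k$ be finite, with $\#J(k)=2n$ and $3\le\#C(k)\le n-2$. Then the $F_n$-linear trace of Frobenius on $A$ is irrational.
\end{enumerate}
\end{prop}

We first describe the curve $Z$ and its cohomology.

\subsection*{A fibre product}
Let $\iota$ be the hyperelliptic involution of $C$, and define $j\colon C\to J$ by $j(x)=[x-\iota x]$. Let $X$ be the fibre product of
\[C\xrightarrow{\ j\ }J\xleftarrow{\ \phi\ }J'.\]
For any geometric Weierstrass point $x_0$ we have $j(x)=2[x-x_0]$. As $n$ is odd, $X\to C$ is a geometrically connected \'etale cover of degree $n$, and $X$ has genus $n+1$. Over $\bC$ it is the cover given by $\ker\theta$.

Let $\alpha$ be the translation by a generator of $\ker\phi$, and put $\beta(x,P)=(\iota x,-P)$. These automorphisms of $X$ are defined over $k$ and generate a dihedral group of order $2n$. The fixed points of $\beta$ are the six points $(x,0)$ with $x=\iota x$. By Riemann--Hurwitz,
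\[Z=X/\beta\]
has genus $d$. The construction applies equally to a smooth family of marked curves over a base on which $2n$ is invertible, and it commutes with base change.

\subsection*{Eigenspaces}
Let $V_i$ be the $\zeta^i$-eigenspace of $\alpha$ in the geometric cohomology $H^1(X)$, with complex or $\ell$-adic coefficients. Then $V_0=H^1(C)$. For $i\not\equiv0$ the space $V_i$ is the first cohomology of a non-trivial local system of rank one on $C$, so it has dimension two. The involution $\beta$ acts as $-1$ on $V_0$ and exchanges $V_i$ with $V_{-i}$. Hence
\begin{equation}\label{eq:dec}
1+\beta\colon V_1\oplus\dots\oplus V_d\xrightarrow{\ \sim\ }H^1(Z),
\end{equation}
and this isomorphism respects the Galois or monodromy action.

\begin{proof}[Proof of Proposition~\ref{prop:rm}]
(1) The endomorphism $\alpha+\alpha^{-1}$ of $\Jac X$ is self-adjoint and commutes with $\beta$. It thus induces a self-adjoint element of $\End_k(A)\otimes\bQ$. Its eigenvalue on the $i$th summand of \eqref{eq:dec} is $\zeta^i+\zeta^{-i}$, so it generates a copy of $F_n$. Since these eigenvalues are distinct, the summands are orthogonal in $H^1(Z)$ and each of them is symplectic. In particular, geometric monodromy acts on each $V_i$ with determinant one.

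(2) By \cite[Theorem~2.4]{DM} the curve $C$ has stable reduction. Its local monodromy is then a product $T=\prod T_\gamma^{m_\gamma}$ of Dehn twists along the vanishing cycles. In genus two, the hypothesis on the toric rank means that at most one of these cycles is non-separating.

If $\theta(\gamma)=0$, which holds for all separating $\gamma$, then $T_\gamma$ lifts to the product of the twists along the $n$ lifts of $\gamma$. If $\theta(\gamma)\ne0$, then $\theta\circ T=\theta$ forces $n\mid m_\gamma$, and $T_\gamma^n$ lifts to the twist along the connected preimage of $\gamma$. So $T$ lifts to a multitwist $\widetilde T$ of $X$. This lift commutes with $\alpha$ and is unipotent on cohomology.

The local monodromy of $X$ is another lift of $T$, hence of the form $\alpha^r\widetilde T$. Its determinant on $V_1$ is $\zeta^{2r}$, so $\alpha^r=1$. The monodromy of $A$ is therefore unipotent, and it is trivial if $T=1$. Both claims now follow from the monodromy criteria \cite[Expos\'e~IX]{SGA7}.

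(3) After a finite base change, $C$ has a stable model whose special fibre has only rational components. By assumption $\theta$ factors through the fundamental group of this fibre. After a further base change, $X$ thus extends to an \'etale cover of the stable model. The special fibre of this cover is again a nodal curve with only rational components. So $\Jac X$ has potentially toric reduction, and so has its factor $A$.

(4) For $z\in J(k)$ choose $P$ with $\phi(P)=z$ and set $\chi(z)=\mathrm{Frob}(P)-P\in\bZ/n$. The kernel of the homomorphism $\chi$ is $\phi(J'(k))$. It has index $n$, because $\#J'(k)=\#J(k)$, and hence it has order two. By the Lefschetz formula, the trace of Frobenius on $V_1$ is
\begin{equation}\label{eq:trace}
-\sum_{x\in C(k)}\zeta^{\chi(j(x))}.
\end{equation}
The sign convention in the exponent does not matter, as $j(\iota x)=-j(x)$.

Since $J(k)$ has only one point of order two, $C$ has at most two rational Weierstrass points. So there is an $x\in C(k)$ with $x\neq\iota x$. For such a point $2j(x)\ne0$, as otherwise the divisor $2x$ would move in a pencil. Hence $\chi(j(x))\ne0$.

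A sum of $n$th roots of unity is rational only if all $n-1$ primitive ones occur equally often. In \eqref{eq:trace} at least one of them occurs, and there are fewer than $n-1$ terms. The trace is therefore irrational.
\end{proof}

\section{Two pencils with a torsion point}\label{sec:pencils}

We now introduce the pencils and determine all their singular fibres. From here on $n\in\{7,11\}$. The polynomials $a,b,u,v$ of Table~\ref{tab:pencils} satisfy $u-v=ab$. We can therefore define
\begin{equation}\label{eq:pencil}
H_t\colon\quad y^2=f_t(x)=(a+tb)^2-4tu=(a-tb)^2-4tv.
\end{equation}
The sextic $f_t$ is monic. We write $\infty_\pm$ for the two points at infinity, where $y/x^3=\pm1$.

\begin{table}[ht]
\caption{The two pencils, the thicknesses of their nodes at $t=\infty$ and at $t=\tau^2=0$, and point counts for $t=-1$.}
\label{tab:pencils}
\begin{tabular}{lcc}
\toprule
 & $n=7$ & $n=11$\\
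\midrule
$a$ & $x^2(x-1)$ & $x^2(x-1)$\\
$b$ & $x^2-1$ & $x^2+x+1$\\
$u$ & $x^4(x-1)$ & $x^5$\\
$v$ & $x^2(x-1)$ & $x^2$\\
\midrule
thicknesses at $t=\infty$ & $(1,2,4)$ & $(1,1,5)$\\
thicknesses at $\tau=0$ & $(2,2,6)$ & $(3,3,4)$\\
\midrule
$\#H_{-1}(\bF_3)$ & $5$ & $6$\\
$\#H_{-1}(\bF_9)$ & $9$ & $14$\\
\bottomrule
\end{tabular}
\end{table}

A node has \emph{thickness} $m$ if it has a local equation $z_1z_2=\pi^m$, where $\pi$ is a uniformiser of the base.

\begin{prop}\label{prop:pencil}
The pencil \eqref{eq:pencil} has the following properties.
\begin{enumerate}
\item The fibres over $t\in\bC^*$ are smooth with exactly three exceptions. Each of these has a single node, which is non-separating and of thickness one.
\item At $t=\infty$ the pencil has stable reduction, consisting of two rational curves that meet in three nodes. One of the nodes is defined over $\bQ$. After the base change $t=\tau^2$, the reduction at $\tau=0$ is stable and of the same shape. The thicknesses are those of Table~\ref{tab:pencils}.
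\item The class $P=[\infty_+-\infty_-]$ has order $n$ in $\Jac H_t$.
\item The curve $H_{-1}$ is smooth over $\bF_3$, its numbers of points are those of Table~\ref{tab:pencils}, and its Jacobian has $2n$ points over $\bF_3$.
\end{enumerate}
\end{prop}

The thicknesses will be read off from the following rule, which one obtains by completing the square. Consider an equation $y^2=h^2-4G$ with $G\equiv0\bmod\pi$, and let $x_1$ be a zero of $h$ that is simple modulo $\pi$. Then there is a node at $x_1$ of thickness
\begin{equation}\label{eq:rule}
\min\bigl(\val G(x_1),\,2\val G'(x_1)\bigr),
\end{equation}
provided that these two numbers are different.

\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
(1) For $n=7$ we have
\[f_t=(x-1)\bigl(x^2-t(x-1)\bigr)\bigl(x^2(x-1)-t(x+1)^2\bigr),\]
and the three factors are pairwise coprime for $t\ne0$. The discriminant of the quadratic factor is $t(t-4)$. For $t\ne0$, multiple roots of the cubic factor occur at the critical points of $x^2(x-1)/(x+1)^2$ given by $x^2+3x-2=0$. Both are simple critical points. Their critical values are Galois conjugate, and they are distinct because a cubic cannot have two double roots. So they are irrational and differ from $4$.

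For $n=11$ write $f_t=b^2t^2-2(u+v)t+a^2$ and put $x=z^2$. The roots in $t$ are $(z^5\pm z^2)^2/b^2$. The curve $f_t(x)=0$ in the $(x,t)$-plane is therefore parametrised by
\[z\mapsto\bigl(z^2,R(z)^2\bigr),\qquad R(z)=\frac{z^2(z+1)}{z^2+z+1}.\]
Over $t\in\bC^*$ this map is an embedding, since the two roots agree only for $z=0$. Multiple roots of $f_t$ thus correspond to the non-zero critical points of $R$. These are the roots of the irreducible cubic $z^3+2z^2+4z+2$, and they are simple. At such a root $R(z)=-(z^2+4z+2)/(z^2+z+1)$. This is an irrational element of a cubic field, so its square is irrational as well, and the three values of $t$ are distinct.

In both cases each exceptional $f_t$ has one double root, at which the curve $f_t(x)=0$ is smooth. This proves (1).

(2) At $t=\infty$ put $\pi=1/t$ and rescale $y$. We get $h=b-\pi a$ and $G=\pi v$. Viewed as a binary cubic, $b$ has three distinct zeros, one of them at $x=\infty$. So the special fibre has the asserted shape. At the finite zeros of $b$ the polynomial $v$ is a unit and the thickness is one, with the exception of $x=1$ for $n=7$. There $x_1=1$, $G(x_1)=0$ and $\val G'(x_1)=1$, so the thickness is two. In the chart $w=1/x$ the relevant zero of $h$ has valuation one, and
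\[G=\pi w^3(1-w)\quad(n=7),\qquad G=\pi w^4\quad(n=11).\]
By \eqref{eq:rule} the thicknesses are four and five.

At $t=\tau^2=0$ substitute $x=\tau\xi$ in the first expression for $f_t$ and divide by $\tau^4$. This gives
\begin{align*}
h&=(\tau\xi-1)(\xi^2+\tau\xi+1), & G&=\tau^2\xi^4(\tau\xi-1) &&(n=7),\\
h&=1-\xi^2+\tau(\xi^3+\xi)+\tau^2\xi^2, & G&=\tau^3\xi^5 &&(n=11).
\end{align*}
Modulo $\tau$, the binary cubic $h$ again has three distinct zeros. The two finite ones give thickness two for $n=7$ and three for $n=11$. In the chart $w=1/\xi$ and for $n=7$, the third zero is $w=\tau$ and $G=\tau^2w(\tau-w)$, so the thickness is six. For $n=11$ the third zero has valuation one and $G=\tau^3w$, so the thickness is four.

(3) Let $Q=(0,t\,b(0))$ and $D=[Q-\infty_+]$, so that $[\iota Q-\infty_-]=-D$. For $n=11$, equation \eqref{eq:pencil} gives
\[\Div(y-a-tb)=5Q-2\infty_+-3\infty_-,\quad \Div(y-a+tb)=2\iota Q+\infty_+-3\infty_-.\]
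Hence $5D+3P=0$ and $P=2D$, and so $11P=0$. For $n=7$ let $W$ be the Weierstrass point $(1,0)$. Then
\[\Div(y-a-tb)=4Q+W-2\infty_+-3\infty_-,\quad \Div(y-a+tb)=2\iota Q+W-3\infty_-.\]
The class $E=[W-\infty_-]$ satisfies $2E=P$, and the two relations read $4D+2P+E=0$ and $E=2D$. Hence $7E=0$ and $7P=0$. In both cases $P\neq0$, because $\infty_+\ne\infty_-$.

(4) Over $\bF_3$ the sextic $f_{-1}$ factors into distinct irreducible polynomials as
\[(x-1)(x^2+x-1)(x^3-x+1)\quad(n=7),\qquad(x^2+1)(x^4+x^2-x+1)\quad(n=11).\]
Write $\bF_9=\bF_3(i)$ with $i^2=-1$. Its non-zero squares are $\pm1$ and $\pm i$. Up to conjugation, the values of $f_{-1}$ are
\[\begin{array}{c|cccccc}
x&0&1&-1&i&1+i&-1+i\\\hline
n=7&1&0&-1&1+i&0&\text{a non-square}\\
n=11&1&1&-1&0&-i&1+i
\end{array}\]
where the non-square is $(1+i)^2(1-i)$. Adding the two points at infinity gives the counts in Table~\ref{tab:pencils}. Finally, the Jacobian has $\frac12\bigl(\#H_{-1}(\bF_3)^2+\#H_{-1}(\bF_9)\bigr)-3$ points, which is $14$ or $22$.
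\end{proof}

\section{From torsion points to markings}\label{sec:isogeny}

The goal of this section is to turn the torsion point $P$ into a marking on a different curve with isogenous Jacobian.

\begin{prop}\label{prop:marked}
There are a $3$-adic unit $c\in\bQ^*$ with $c\equiv-1\bmod3$ and a marked curve $(C,\phi)$ over $\bQ(s)$ such that:
\begin{enumerate}
\item $\Jac C$ is isogenous over $\bQ(s)$ to $\Jac H_{cs^n}$;
\item at $s=0$ and at $s=\infty$, the character $\theta$ is zero on all vanishing cycles;
\item for all but finitely many $s_0\in\bQ$ with $s_0\equiv1\bmod3$, the specialisation of $(C,\phi)$ at $s_0$ has good reduction at $3$.
\end{enumerate}
\end{prop}

\subsection*{The obstruction class}
Let $J_0=\Jac H_t$ over $\bQ(t)$, and let $\Lambda_0$ be its $n$-adic Tate module with the Weil pairing $\langle\,,\rangle$. Choose $e\in\Lambda_0$ such that $e/n$ represents $P$ in $J_0[n]=\frac1n\Lambda_0/\Lambda_0$. Since $P$ is rational, the lattices
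\[\Lambda'=\{x\in\Lambda_0:\langle x,e\rangle\equiv0\bmod n\}\quad\text{and}\quad\Lambda''=\Lambda_0+\bZ_n\,\frac en\]
are Galois stable. They are dual to each other. The lattice $\Lambda'$ is the Tate module of an abelian surface $J'$ with an isogeny $J'\to J_0$ of degree $n$. The polarisation pulled back to $J'$ has kernel $M=\Lambda''/\Lambda'$. This group is killed by $n$ and sits in an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\mu_n\longrightarrow M\longrightarrow\bZ/n\longrightarrow0,
\end{equation}
where $\mu_n=\Lambda_0/\Lambda'$. Let $\kappa\in\bQ(t)^*/\bQ(t)^{*n}$ be the class of this extension.

Let $\sigma$ generate the geometric inertia group at a point of the $t$-line. The order of $\kappa$ at that point is divisible by $n$ if and only if $\sigma$ acts trivially on $M$. This means that $(\sigma-1)e/n\in\Lambda'$, that is,
\begin{equation}\label{eq:crit}
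\langle(\sigma-1)e,e\rangle\equiv0\bmod n^2.
\end{equation}
At a stable fibre with vanishing cycles $\gamma_i$ and thicknesses $m_i$, the Picard--Lefschetz formula gives, up to a common sign,
\begin{equation}\label{eq:PL}
(\sigma-1)x=\sum_i m_i\langle x,\gamma_i\rangle\gamma_i .
\end{equation}
The left side of \eqref{eq:crit} is then $\pm\sum m_i\langle e,\gamma_i\rangle^2$. We write $\Gamma_0$ and $\Gamma_\infty$ for the sublattices of $\Lambda_0$ spanned by the vanishing cycles at $\tau=0$ and at $t=\infty$. Both are saturated and Lagrangian.

\begin{lemma}\label{lem:kappa}
We have $\kappa=c_1t^r$, where $n\nmid r$ and $c_1\in\bQ^*$ is a $3$-adic unit. Moreover, $e\notin\Gamma_0+n\Lambda_0$ and $e\notin\Gamma_\infty+n\Lambda_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the points $t\in\bC^*$.} At a smooth fibre $\sigma$ acts trivially. At a singular one there is a single vanishing cycle $\gamma$, which is primitive, and its thickness is one. Since $\sigma$ fixes $P$, formula \eqref{eq:PL} shows that $n$ divides $\langle e,\gamma\rangle$, so \eqref{eq:crit} holds. It follows that $\kappa=c_1t^r$ for some $c_1\in\bQ^*$ and some integer $r$.

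\emph{Step 2: the point $P$ is not toric at $t=\infty$.} Let $\Delta$ be the dual graph of the fibre. As a module over the Galois group of $\bQ((1/t))$, we have $\Gamma_\infty/n\Gamma_\infty=\Hom(H_1(\Delta,\bZ),\mu_n)$. Since one node is rational, the Galois group acts on $\Delta$ through a group of exponent at most two. A non-zero invariant vector would therefore force the square of the cyclotomic character modulo $n$ to be trivial, which is false for $n\ge5$. Hence $e\notin\Gamma_\infty+n\Lambda_0$.

\emph{Step 3: $\kappa$ is ramified at $t=\infty$.} The three vanishing cycles can be oriented to have sum zero. The symmetric form $q(x,y)=\sum m_i\langle x,\gamma_i\rangle\langle y,\gamma_i\rangle$ on $\Lambda_0/\Gamma_\infty$ then has determinant $m_1m_2+m_1m_3+m_2m_3$. This is $14$ for $n=7$ and $11$ for $n=11$, so it is not divisible by $n^2$. By Step~2 we can complete $e$ to a basis $e,e'$ of $\Lambda_0/\Gamma_\infty$. Since $\sigma$ fixes $P$, we have $n\mid q(e,e')$. If $n^2$ divided $q(e,e)$, it would divide the determinant. So \eqref{eq:crit} fails, and $n\nmid r$.

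\emph{Step 4: the point $t=0$.} The order of $\kappa$ at $\tau=0$ is $2r$, which is prime to $n$. So \eqref{eq:crit} fails there too. By \eqref{eq:PL} it would hold if $e$ were in $\Gamma_0+n\Lambda_0$.

\emph{Step 5: the constant.} The extension \eqref{eq:ext} extends over the locus where $H_t$ is smooth, and its class at $t=-1$ is $\pm c_1$. As $H_{-1}$ has good reduction at $3$, this class is unramified at $3$. So $n$ divides the $3$-adic valuation of $c_1$, and we may take $c_1$ to be a $3$-adic unit.
\end{proof}

\subsection*{The isogenous surface}
Because $n\nmid r$, there is a $3$-adic unit $c\in\bQ^*$ such that $c_1c^r$ is an $n$th power. Replacing $c$ by $-c$ if necessary, we may assume that $c\equiv-1\bmod3$. Put
\[t=cs^n.\]
Over $\bQ(s)$ the sequence \eqref{eq:ext} splits. Choose a constant subgroup $\bZ/n\subset M$ complementary to $\mu_n$, and let
\[\phi\colon J'\longrightarrow J=J'/(\bZ/n)\]
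be the quotient map. This subgroup is maximal isotropic in $M$, so the polarisation of $J'$ descends to a principal polarisation of $J$ \cite[\S23]{Mum70}. The Tate module $\Lambda$ of $J$ satisfies
\begin{equation}\label{eq:lattices}
\Lambda'\subset\Lambda\subset\Lambda''\quad\text{and}\quad\Lambda\cap\Lambda_0=\Lambda'.
\end{equation}

Let $s_0\in\bQ$ with $s_0\equiv1\bmod3$. Then $cs_0^n\equiv-1\bmod3$. By Proposition~\ref{prop:pencil}(4), the isogenous surfaces $J_0$, $J'$ and $J$ specialise at $s_0$ to abelian surfaces with good reduction at $3$. We denote their reductions over $\bF_3$ by a bar.

\begin{lemma}\label{lem:jacobian}
The principally polarised surface $\bar J$ is the Jacobian of a smooth curve over $\bF_3$.
\end{lemma}

\begin{proof}
By a theorem of Weil \cite[Theorem~1.3]{HNR}, a principally polarised abelian surface over a field is a Jacobian, or a polarised product of two elliptic curves, or the restriction of scalars of an elliptic curve over a quadratic extension. In the last case Frobenius has trace zero. This would give $\#H_{-1}(\bF_3)=4$, contrary to Table~\ref{tab:pencils}.

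Suppose that $\bar J=E_1\times E_2$ as a polarised surface. Since $\bar J$ has $2n$ points, we may assume that $n\nmid\#E_2(\bF_3)$. Then $\mathrm{Frob}-1$ is invertible on the Tate module $T_nE_2$. The Frobenius invariant map $\Lambda\to\Lambda/\Lambda'=\bZ/n$ therefore vanishes on $T_nE_2$. So $T_nE_2$ lies in $\Lambda'$, and hence in $\Lambda_0$. Being unimodular, it is an orthogonal direct summand of $\Lambda_0$.

Thus the projector onto $E_2$ preserves $\Lambda_0$. Our isogenies have degree $n$, so this projector is a self-adjoint idempotent in $\End(\bar J_0)$. But $\bar J_0$ is the Jacobian of a smooth curve, so it is indecomposable as a polarised surface. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marked}]
If $J$ were geometrically a polarised product, the same would hold for $\bar J$. So Lemma~\ref{lem:jacobian} and Weil's theorem show that $J=\Jac C$ for a smooth curve $C$ over $\bQ(s)$. Then $(C,\phi)$ is a marked curve, and it satisfies~(1).

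For (2), let $\Gamma$ be $\Gamma_0$ or $\Gamma_\infty$, and let $\gamma$ be a vanishing cycle of $C$ at the corresponding point. The rational span of the vanishing cycles is invariant under isogeny, so $\gamma\in\Lambda\cap\bQ_n\Gamma$. By \eqref{eq:lattices} we can write $\gamma=x+me/n$ with $x\in\Lambda_0$ and $m\in\bZ_n$. Then $n\gamma\in\Gamma$, and so $me\in\Gamma+n\Lambda_0$. Lemma~\ref{lem:kappa} gives $n\mid m$. Therefore $\gamma\in\Lambda\cap\Lambda_0=\Lambda'$, which says that $\theta(\gamma)=0$.

For (3), discard the finitely many $s_0$ at which $C$ has bad reduction. The specialised Jacobian has good reduction at $3$, so the specialised curve has stable reduction of compact type. Its special fibre is smooth by Lemma~\ref{lem:jacobian}. Since $n\ne3$, the isogeny $\phi$ extends with constant kernel.
\end{proof}

We can now prove the geometric theorem of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
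Let $Z$ and $A=\Jac Z$ be attached to $(C,\phi)$ by Proposition~\ref{prop:rm}. Semistability and toric rank are isogeny invariants. By Proposition~\ref{prop:pencil}, the surface $J$ is thus semistable of toric rank at most one at every $s\in\bC^*$, and potentially toric at $0$ and $\infty$. Propositions~\ref{prop:rm} and~\ref{prop:marked}(2) give all assertions except for the number of bad points.

For a stable family of genus two curves over a complete curve, let $\lambda$ be the degree of the Hodge bundle. Let $\delta_0$ and $\delta_1$ be the total thickness of the non-separating and of the separating nodes. Then $10\lambda=\delta_0+2\delta_1$ \cite[\S8]{Mum83}, and $\lambda$ depends only on the isogeny class of the Jacobian.

Pass to the double cover of the $s$-line branched at $0$ and $\infty$. It has degree $2n$ over the $t$-line, and both $H_t$ and $C$ have stable reduction at all of its points. For $H_t$ we have $\delta_1=0$, and Proposition~\ref{prop:pencil} gives
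\[\delta_0=n\cdot10+2n\cdot7+2n\cdot3=30n.\]
Hence $\delta_0+2\delta_1=30n$ for $C$ as well.

The surface $J$ has toric rank one at $3n$ points $s\in\bC^*$, and toric rank two over $0$ and $\infty$. So $\delta_0\ge6n+4$ for $C$. Let $\nu$ be the number of further points $s\in\bC^*$ at which $C$ has bad reduction. Each of them carries a separating node, so $\delta_1\ge2\nu$. It follows that $\nu\le6n-1$. By Proposition~\ref{prop:rm}(2), the variety $A$ has at most $2+3n+\nu\le9n+1$ points of bad reduction.
\end{proof}

\section{Counting newforms}\label{sec:count}

It remains to specialise the families of Theorem~\ref{thm:family} and to count the resulting newforms. Let $\Sigma\subset\bP^1(\overline\bQ)$ be the set of points at which $A=\Jac Z$ has bad reduction. Let $\Phi\in\bZ[x,y]$ be a binary form without multiple factors whose zero set is $\Sigma$. Then $\deg\Phi\le9n+1$.

In what follows we exclude finitely many $s_0\in\bQ$, so that the specialisation $A_{s_0}$ is the abelian variety attached to the specialisation of $(C,\phi)$.

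\subsection*{Reduction of the specialisations}
The field $F_n$ acts on the rational character group of the toric part of any semistable reduction of $A_{s_0}$. The toric rank is therefore $0$ or $d$. In other words, at every prime the reduction is potentially good or potentially toric.

\begin{lemma}\label{lem:spec}
There is a finite set $S$ of primes, containing $2$ and $3$, with the following properties. Let $s_0=x/y$ with coprime integers $x$ and $y$.
\begin{enumerate}
\item If $p\notin S$ and $p\nmid\Phi(x,y)$, then $A_{s_0}$ has good reduction at $p$.
\item If $p\notin S$ and $p\nmid xy$, then $A_{s_0}$ has semistable reduction at $p$.
\item If $p\notin S$ and $p\mid xy$, then $A_{s_0}$ has potentially toric reduction at $p$.
\item If $p\in S$ and $|s_0|_p$ is small enough, then $A_{s_0}$ has potentially toric reduction at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $S$ such that $\Phi=0$ is \'etale over $\bZ[1/S]$ and $A$ extends to an abelian scheme over its complement in $\bP^1_{\bZ[1/S]}$. This gives (1).

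Let $p\notin S$, and suppose that $s_0$ is congruent to a point of $\Sigma$ modulo a prime above $p$. By Abhyankar's lemma, the image of the inertia group at $p$ on the $2$-adic Tate module of $A_{s_0}$ is topologically generated by a conjugate of a positive power of the local monodromy of $A$ at that point; see \cite[Expos\'e~XIII, \S5]{SGA1}, or \cite{Bec} for the corresponding statement on finite covers. Away from $0$ and $\infty$ this monodromy is unipotent, which proves (2). At $0$ and $\infty$ it has infinite order, which proves (3).

For (4), note that $Z$ defines a morphism from $\bP^1_\bQ$ to the coarse moduli space $\overline{M}_d$ of stable curves, which is proper over $\bZ$. The resulting map
\[\bP^1(\bQ_p)\longrightarrow\overline M_d(\bQ_p)\longrightarrow\overline M_d(\bF_p)\]
is locally constant. The stable curve at $s=0$ has only rational components, and this persists under reduction modulo $p$. So the stable reduction of $Z_{s_0}$ has only rational components for all $s_0$ near $0$.
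\end{proof}

\begin{lemma}\label{lem:twist}
Suppose that at every prime $A_{s_0}$ has semistable or potentially toric reduction. Then $A_{s_0}$ has a quadratic twist that is semistable. The bad primes of this twist are the primes at which $A_{s_0}$ is potentially toric.
\end{lemma}

\begin{proof}
Let $p$ be a prime of potentially toric reduction. The Galois group of $\bQ_p$ acts through a finite quotient on the rational character group of the torus. This is a one-dimensional $F_n$-vector space, and the action is $F_n$-linear. Since $F_n$ is real, the action is given by a character $\eta_p$ with $\eta_p^2=1$. The twist of $A_{s_0}$ by $\eta_p$ is semistable at $p$. By class field theory there is a Dirichlet character of order at most two that agrees with each $\eta_p$ on inertia and is unramified at all other primes. Twisting by this character proves the lemma.
\end{proof}

\subsection*{The count}
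We use modularity in the following form. Let $A_0$ be a simple abelian variety over $\bQ$ of dimension $d$, and suppose that a totally real field $F$ of degree $d$ embeds into $\End_\bQ(A_0)\otimes\bQ$. Then $A_0$ is isogenous to the abelian variety of a newform $f$ with $K_f\cong F$; see \cite{Rib} and \cite[Corollary~10.2]{KW}. By \cite{Car}, the conductor of $A_0$ is the $d$th power of the level of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be a high even power of the product of the primes in $S\setminus\{3\}$, so that $m\equiv1\bmod3$. For large $Y$ consider the numbers
\[s_0=m\,\frac{p_1}{p_2},\]
where $p_1\neq p_2$ are primes in $(Y,2Y]$ with $p_1\equiv p_2\equiv1\bmod3$. There are $\gg(Y/\log Y)^2$ of them, and we discard the finitely many that were excluded above or in Proposition~\ref{prop:marked}(3).

We first show that $A_{s_0}$ is simple. Since $s_0\equiv1\bmod3$, the marked curve has good reduction at $3$, and hence so has $A_{s_0}$. The reduced marked curve has a Jacobian isogenous to that of $H_{-1}$ over $\bF_3$. So this Jacobian has $2n$ points, and the curve has five points for $n=7$ and six for $n=11$. By Proposition~\ref{prop:rm}(4), the $F_n$-linear trace of Frobenius at $3$ is irrational.

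Now $F_n$ acts on the Lie algebra of every isotypic component of $A_{s_0}$, so there is only one such component. As $d$ is prime, $A_{s_0}$ is either simple or isogenous to the $d$th power of an elliptic curve over $\bQ$. In the second case the $F_n$-linear trace of Frobenius would be the trace on that elliptic curve, which is an integer. Hence $A_{s_0}$ is simple.

By Lemma~\ref{lem:spec} and the choice of $m$, the hypothesis of Lemma~\ref{lem:twist} holds. The semistable twist of $A_{s_0}$ is again simple and again has real multiplication by $F_n$ over $\bQ$. It therefore belongs to a newform $f$ with $K_f=F_n$. Its conductor exponent at each bad prime is the toric rank $d$. So the level $N$ of $f$ is squarefree, and Lemma~\ref{lem:spec} shows that
\[p_1p_2\ \Big|\ N\ \Big|\ \Phi(mp_1,p_2)\prod_{p\in S}p.\]
In particular $N\ll Y^{9n+1}$. For large $Y$, such an $N$ has at most $9n+1$ prime factors greater than $Y$. Each level thus arises from a bounded number of pairs $(p_1,p_2)$.

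We have found $\gg(Y/\log Y)^2$ newforms with rationality field $F_n$ and with distinct squarefree levels $\ll Y^{9n+1}$. The number of those with level at most $B$ is therefore
\[\gg\frac{B^{2/(9n+1)}}{(\log B)^2}.\]
The exponent is $1/32$ for $n=7$ and $1/50$ for $n=11$.
\end{proof}

\end{document}
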